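\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}

\title[Smooth subdivision of Q-nets and circular nets]{Smooth structure preserving subdivision of\\ Q-nets and circular nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct subdivision schemes that refine nets with planar or circular faces into nets of the same kind, exactly and at every step. For fine control nets they converge to regular conjugate or orthogonal nets of any prescribed smoothness. They apply to surfaces, including conical nets, and to coordinate systems of every dimension. The schemes are stationary, and they are local once each vertex carries a finite frame.
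Some additional data is necessary: a smooth local rule that uses only the vertices cannot preserve planarity and have quadratic precision, and it cannot preserve circularity and commute with M\"obius transformations.
We also show that every regular cyclidic net can be replaced by a $C^\infty$ orthogonal net through the same vertices.
\end{abstract}

\maketitle

\section{Introduction}

In discrete differential geometry, conjugate nets are replaced by Q-nets, whose faces are planar. Curvature line parametrizations and orthogonal coordinate systems are replaced by circular nets. The way from a smooth net to nearby discrete ones is well understood~\cite{BMS}. Design needs the opposite way, from one coarse net to finer nets of the same kind and to a smooth limit. This is the task of subdivision, but the usual schemes lose planarity in the first step.

Bobenko, Pottmann and R\"orig~\cite{BPR} proposed to keep the structure by filling each face with a multi-net. The limit is a patchwork, which they show can be made tangent plane continuous. They left the further study of structure preserving subdivision open. The basic question is whether a subdivision scheme can preserve planarity or circularity exactly and still have a curvature continuous, or smoother, limit.

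In this article we answer this question. The construction rests on one principle:
\begin{center}
\emph{Store the net in one fixed matrix, and subdivide only one polygon for each direction.}
\end{center}
The polygons lie in a space of matrices and are refined by linear rules. The results are as follows.
\begin{itemize}
\item For every $s$ there is a stationary scheme for Q-nets, and one for circular and conical nets, with limits of class $C^s$ (Theorem~\ref{thm:main}). The schemes work in every dimension and commute with projective and M\"obius transformations, respectively. They act by local rational rules on nets with a finite frame at each vertex, and every non-degenerate net has such frames.
\item If the control net is fine, then all refined nets are non-degenerate and the limit is an immersion (Theorem~\ref{thm:regular}). A mask with five coefficients already gives curvature continuous surfaces parametrized along curvature lines.
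\item Every circular net with a regular cyclidic extension is the restriction to the integer lattice of a regular $C^\infty$ orthogonal net (Theorem~\ref{thm:interpolation}).
\item The frames cannot be omitted. No smooth local rule on the vertices alone preserves planarity and has quadratic precision. None preserves circularity and commutes with M\"obius transformations (Theorem~\ref{thm:nogo}).
\end{itemize}
Like the frames of a cyclidic net, our frames are propagated through the control net from data on the coordinate axes. This is done once, before subdividing. The stationary schemes approximate the control net and do not interpolate it. We treat only nets with the combinatorics of $\Z^N$.

\subsection*{Related work}

Liu et al.~\cite{Liu} obtain fine planar and conical meshes by alternating subdivision with numerical optimization. Exact extensions of discrete nets are known by Dupin cyclides~\cite{BH}, by supercyclides~\cite{BHR} and by projective translation patches~\cite{BPR}. Channel surfaces are used for semi-discrete nets in~\cite{BHL}, and planes, cones and spheres in~\cite{RSP}. The smoothness established in these works is $C^1$. The schemes of Vaxman, M\"uller and Weber~\cite{VMW} are local and M\"obius invariant, and they reproduce spheres and circular arcs. Their construction does not impose circularity on the faces. Nonlinear schemes are usually analysed by proximity to linear ones~\cite{WD}. Here a change of variables makes the scheme exactly linear.

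This change of variables comes from integrable systems. Formula~\eqref{eq:flow} below is a finite rank form of the dressing method~\cite{ZM,Za}, or of the vectorial fundamental and Ribaucour transformations~\cite{DSM,LM}. Its rank one form is the $M$-system of Bobenko and Schief~\cite{BSch}, who note that it produces all Q-nets. Theorems~\ref{thm:Qrep} and~\ref{thm:Crep} are versions of this known principle, proved here with the normalizations that we need. The new observation is that refinement becomes local when the masks satisfy a biorthogonality relation. For Q-nets the masks are those of Daubechies~\cite{Dau}, and we use her method to estimate smoothness. For circular nets we construct masks that preserve the area of polygons. Areas also enter the interpolatory scheme in the Heisenberg group of~\cite{UC}, where they cause a loss of smoothness.

\subsection*{Notation and preliminaries}

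A net is a map $x$ from a box $\{0,\dots,m_1\}\times\dots\times\{0,\dots,m_N\}$ to $\R^d$, where $2\le N\le d$. We write $x^{(i)}(n)=x(n+e_i)$ and $\Delta_ix=x^{(i)}-x$, and $\omega_i=\Delta_ix/|\Delta_ix|$. The net is a \emph{Q-net} if its faces are planar, and \emph{circular} if they are inscribed in circles. Equivalently, $x$ is circular if $(x,|x|^2/2)$ is a Q-net in $\R^{d+1}$. It is \emph{non-degenerate} if any two or three edges of distinct directions at a common vertex are linearly independent.

A smooth map $f$ is a \emph{conjugate net} if $\partial_if=H_iX_i$, with functions $H_i$ and vector fields $X_i$ such that $\partial_jX_i$ is a multiple of $X_j$ for $j\ne i$. It is an \emph{orthogonal net} if the $X_i$ can be chosen orthonormal. It is \emph{regular} if it is an immersion. A regular orthogonal net with $N=2$, $d=3$ is a curvature line parametrization. See~\cite{BS} for background.

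Sequences or nets $x^\ell$ \emph{converge in $C^s$} to $f$ if their difference quotients with step $2^{-\ell}$, of order at most $s$, differ at $n$ from the derivatives of $f$ at $2^{-\ell}n$ by an error that tends to zero uniformly.

Sections~\ref{sec:Q} and~\ref{sec:C} encode Q-nets and circular nets by matrices. The schemes are constructed in Section~\ref{sec:sub}, and their regularity is proved in Section~\ref{sec:fine}. Section~\ref{sec:ext} treats interpolation. Section~\ref{sec:nogo}, which is independent of the others, treats schemes without frames.

\section{Q-nets}\label{sec:Q}

In this section we write every non-degenerate Q-net as the image of a sum of polygons under a rational map. Let $E$ be an orthogonal sum of Euclidean spaces $E_i$, one for each direction.

\begin{definition}
A \emph{generating matrix} is a linear map
$M=\left(\begin{smallmatrix}x&X\\h&B\end{smallmatrix}\right):\R\oplus E\to\R^d\oplus E$.
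For an endomorphism $G$ of $E$ with $\tau(G):=\det(1-GB)\ne0$ we set
\begin{equation}\label{eq:flow}
M(G)=M+\begin{pmatrix}X\\B\end{pmatrix}(1-GB)^{-1}G\begin{pmatrix}h&B\end{pmatrix},
\end{equation}
and denote its blocks by $x(G),X(G),h(G),B(G)$.
\end{definition}

An equivalent description is
\begin{equation}\label{eq:graph}
M(G)(c,v)=(y,g)\quad\Longleftrightarrow\quad M(c,v+Gg)=(y,g).
\end{equation}
Hence $M(G+G')=M(G)(G')$, and $\tau(G+G')=\tau(G)\det(1-G'B(G))$. For an increment of the form $U\Lambda W^T$ this gives
\begin{equation}\label{eq:update}
M(G+U\Lambda W^T)=M+\begin{pmatrix}X\\B\end{pmatrix}U\,(1-\Lambda W^TBU)^{-1}\Lambda W^T\begin{pmatrix}h&B\end{pmatrix},
\end{equation}
where the right hand side is evaluated at $G$.

\begin{definition}
A \emph{polygon} of direction $i$ is a sequence of pairs $(\varphi_{i,k},\psi_{i,k})\in E_i\times E_i$, $k\in\Z$, with only finitely many $\psi_{i,k}\neq0$. Its vertices are the matrices
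$G_i(k)=\sum_{l<k}\varphi_{i,l}\psi_{i,l}^T$.
Given $N$ polygons, we put $G(n)=\sum_iG_i(n_i)$, and abbreviate $M(n)=M(G(n))$. The net \emph{generated} by $M$ is $x(n)$. It is defined where $\tau(n)\ne0$.
\end{definition}

We call a pair $\alpha=(i,k)$ a \emph{strip} and write
\[
Z_\alpha=X\varphi_\alpha,\qquad h_\alpha=\psi_\alpha^Th,\qquad B_{\alpha\alpha'}=\psi_\alpha^TB\varphi_{\alpha'} .
\]
At a lattice point $n$, a single index $i$ stands for the strip $(i,n_i)$, and $p_i=1-B_{ii}$. By~\eqref{eq:update}, we have $\tau^{(j)}=p_j\tau$ and
\begin{equation}\label{eq:step}
\Delta_jx=\frac{Z_jh_j}{p_j},\quad
\Delta_jZ_\alpha=\frac{Z_jB_{j\alpha}}{p_j},\quad
\Delta_jh_\alpha=\frac{B_{\alpha j}h_j}{p_j},\quad
\Delta_jB_{\alpha\alpha'}=\frac{B_{\alpha j}B_{j\alpha'}}{p_j}.
\end{equation}

\begin{lemma}\label{lem:Q}
Every generated net is a Q-net. If $G_i(u_i)$ are $C^1$ curves with $G_i'=\varphi_i\psi_i^T$, then $f(u)=x(\sum_iG_i(u_i))$ is a conjugate net where $\tau\ne0$.
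\end{lemma}
\begin{proof}
By~\eqref{eq:step}, all edges of a face lie in the span of $Z_i$ and $Z_j$. Differentiating~\eqref{eq:update} gives
$\partial_if=(\psi_i^Th)X\varphi_i$ and $\partial_j(X\varphi_i)=(\psi_j^TB\varphi_i)X\varphi_j$ for $j\ne i$.
\end{proof}

\subsection*{Cauchy problem}
The \emph{standard polygons} for Q-nets lie in $E_i=\R^{m_i}$. For $0\le k<m_i$, both $\varphi_{i,k}$ and $\psi_{i,k}$ are the basis vector with index $k$. All other pairs are zero.

\begin{theorem}\label{thm:Qrep}
Every non-degenerate Q-net is generated by a matrix and the standard polygons. One can choose the matrix so that $h_\alpha=1$, and $B_{\alpha\alpha'}=0$ for strips of equal direction.
\end{theorem}
\begin{proof}
Call $M$ \emph{correct} at $n$ if $\tau(n)\ne0$ and $x(n)$ is the given vertex. We use the following observation.

$(*)$ \emph{Let $M$ be correct at $n$, $n+e_i$, $n+e_j$, and let $Z_i^{(j)}$, $Z_j^{(i)}$ be parallel to the two remaining edges of the face. Then $M$ is correct at $n+e_i+e_j$.}

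Indeed, \eqref{eq:step} gives $Z_i^{(j)}\wedge Z_j^{(i)}=(p_i^{(j)}/p_i)\,Z_i\wedge Z_j$. The left side is not zero, so $\tau\ne0$ at the fourth vertex. This vertex lies on the two prescribed lines.

\step{Axes.} Let $x(0)$ be the given vertex and let $Z_{(i,k)}$ be the edge $\Delta_ix(ke_i)$. Choose $h_\alpha$ and the entries of $B$ of equal direction as in the statement. By~\eqref{eq:step}, $M$ is correct on the axes.

\step{Coordinate planes.} Let $\alpha=(i,k)$, $\alpha'=(j,l)$ with $i\ne j$, and $n=ke_i+le_j$. Let $I$ consist of the strips $(i,k')$ with $0\le k'<k$ and $(j,l')$ with $0\le l'<l$. By~\eqref{eq:update},
\begin{equation}\label{eq:schur}
B_{ij}(n)=B_{\alpha\alpha'}+B_{\alpha I}(1-B_{II})^{-1}B_{I\alpha'}.
\end{equation}
The entries of mixed direction in the last term belong to faces with smaller $k+l$. The same holds for those entering $Z_i,Z_j,p_i,p_j$ at $n$ and the vertices at $n,n+e_i,n+e_j$. By induction on $k+l$ we can therefore prescribe $B_{ij}(n)$ and $B_{ji}(n)$ freely. We choose them so that $(*)$ applies. This is possible because opposite edges of the face differ by a combination of $Z_i$ and $Z_j$, and adjacent edges are independent.

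\step{Remaining vertices.} Let $n_i,n_j,n_l$ be positive, and let $M$ be correct at all other points $n'\le n$. By~\eqref{eq:step} at $n-e_i-e_j$, the vector $Z_i(n-e_i)$ is non-zero and parallel to the given $ij$-face with top vertex $n$. Likewise it is parallel to the $il$-face. These two planes are distinct, so the vector is parallel to their common edge. The same holds for $Z_j(n-e_j)$, and $(*)$ applies.
\end{proof}

\section{Circular nets}\label{sec:C}

Circular nets arise from matrices that satisfy one quadratic identity. Put $m_i=0$ for $N<i\le d$, and let $E=E_1\oplus\dots\oplus E_d$ with $E_i=\R^{m_i+1}$. Let $\sigma_i(v)$ be the sum of the coordinates of the $E_i$-component of $v$. For $\gamma=(\gamma_1,\dots,\gamma_d)$ with $\gamma_i\in E_i$ and $\sigma_i(\gamma_i)=1$, set
\[
Q_\gamma(v,g)=\sum_i\bigl(\sigma_i(v)^2+2\sigma_i(v)\ip{\gamma_i}{g}\bigr)-2\ip{v}{g}.
\]

\begin{definition}
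A generating matrix is \emph{orthogonal at $\gamma$} if $|Xv|^2=Q_\gamma(v,Bv)$ for all $v\in E$.
\end{definition}

With $\pi v=v-\sum_i\sigma_i(v)\gamma_i$, the polarized condition reads
\begin{equation}\label{eq:polar}
\ip{Xv}{Xw}=\sum_i\sigma_i(v)\sigma_i(w)-\ip{\pi v}{Bw}-\ip{\pi w}{Bv}.
\end{equation}
In particular, the vectors $t_i=X\gamma_i$ are an orthonormal basis of $\R^d$. A quadratic form that vanishes for $c=0$ is divisible by $c$. So orthogonality means that there is a linear form $\xi(c,v)$ with
\begin{equation}\label{eq:quadric}
|y|^2-2c\,\xi(c,v)=Q_\gamma(v,g)\qquad\text{whenever }M(c,v)=(y,g).
\end{equation}
We append $\xi$ to $M$ as a $(d+1)$st coordinate of $y$. Note that $\xi(1,0)=|x|^2/2$.

\begin{lemma}\label{lem:orth}
Let $M$ satisfy~\eqref{eq:quadric} at $\gamma^0$. Join each $\gamma^0_i$ to $\gamma_i$ by a piecewise $C^1$ path in $\{\sigma_i=1\}\subset E_i$, and let $G=\sum_i\int\gamma_i\,d\gamma_i^T$. If $\tau(G)\ne0$, then $M(G)$ satisfies~\eqref{eq:quadric} at $\gamma$.
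\end{lemma}
\begin{proof}
We have $\sigma_i(Gg)=\ip{\gamma_i-\gamma_i^0}{g}$ and $2\ip{Gg}{g}=\sum_i(\ip{\gamma_i}{g}^2-\ip{\gamma^0_i}{g}^2)$. Substituting gives $Q_{\gamma^0}(v+Gg,g)=Q_\gamma(v,g)$. Now use~\eqref{eq:graph}.
\end{proof}

For a sequence $\gamma_{i,k}$ in $\{\sigma_i=1\}$, constant near $\pm\infty$, integration along the edges gives the polygon
\begin{equation}\label{eq:mid}
\varphi_{i,k}=\tfrac12(\gamma_{i,k}+\gamma_{i,k+1}),\qquad \psi_{i,k}=\gamma_{i,k+1}-\gamma_{i,k}.
\end{equation}
For circular nets we always use polygons of this form, and matrices that are orthogonal at the initial points. In the \emph{standard polygons}, $\gamma_{i,0},\dots,\gamma_{i,m_i}$ is the basis of $E_i$, and the sequence is constant outside this range. We write $t_i(n)=X(n)\gamma_{i,n_i}$.

\begin{lemma}\label{lem:C}
An orthogonal matrix generates circular nets from such polygons, and orthogonal nets from $C^1$ paths. In the discrete case
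\begin{equation}\label{eq:gram}
|Z_i|^2=p_i,\qquad 2\ip{Z_i}{Z_j}=-B_{ij}-B_{ji}\quad(i\ne j).
\end{equation}
If $R$ is the reflection in $Z_i^\perp$, then $t_i^{(i)}=-Rt_i$ and $t_j^{(i)}=Rt_j$ for $j\neq i$.
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:Q} and~\ref{lem:orth}, $(x,|x|^2/2)$ is a Q-net. In the smooth case $\varphi_i=\gamma_i$, so the vectors $X\varphi_i=t_i$ are orthonormal.

At a lattice point $\pi\varphi_i=\psi_i/2$. So~\eqref{eq:polar} gives~\eqref{eq:gram} and $\psi_i^TB\gamma_j=2\delta_{ij}-2\ip{Z_i}{t_j}$. By~\eqref{eq:update} we get $X^{(i)}\gamma_j=Rt_j+2\delta_{ij}Z_i/p_i$ and $X^{(i)}\varphi_i=Z_i/p_i$, with $\gamma_j$ and $\varphi_i$ taken at $n$. Finally $\gamma_{i,n_i+1}=2\varphi_i-\gamma_i$.
\end{proof}

\begin{theorem}\label{thm:Crep}
Every non-degenerate circular net, with any orthonormal basis $t_1,\dots,t_d$ at the origin, is generated by an orthogonal matrix and the standard polygons.
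\end{theorem}
\begin{proof}
The vectors $\gamma_{i,0}$ and the non-zero $\psi_\alpha$ are a basis of $E$. We set $\gamma_{i,0}^Th=0$ and $\gamma_{i,0}^TB=0$, and write $Y_\alpha=X\psi_\alpha$ and $C_{\alpha\alpha'}=\psi_\alpha^TB\psi_{\alpha'}$. Then~\eqref{eq:polar} says that the $t_i$ are orthonormal and
\[
\psi_\alpha^TB\gamma_{j,0}=-\ip{Y_\alpha}{t_j},\qquad C_{\alpha\alpha'}+C_{\alpha'\alpha}=-\ip{Y_\alpha}{Y_{\alpha'}}.
\]
So we are free to choose all $Y_\alpha$, all $h_\alpha$, and one entry $C_{\alpha\alpha'}$ for each pair of distinct strips.

\step{Axes.} Set $C_{(i,k)(i,l)}=0$ for $k<l$. By~\eqref{eq:update} and induction, $X\psi_{i,l}$ and $B\psi_{i,l}$ are then constant along the $i$th axis as long as $n_i\le l$. Hence $Z_i=t_i+\frac12Y_{(i,k)}$ at $ke_i$. Transport $t_i$ along the given axis by the reflections of Lemma~\ref{lem:C}, and put
\begin{equation}\label{eq:Y}
Y_{(i,k)}=2(\omega_i-t_i)(ke_i).
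\end{equation}
Inductively, $Z_i=\omega_i$ and $p_i=1$ on the axis. The value $h_i(ke_i)$ equals $h_{(i,k)}$ plus terms from earlier strips, so we can make it equal to $|\Delta_ix|$. Then $M$ is correct on the axes.

\step{Coordinate planes.} For $\alpha=(i,k)$ and $\alpha'=(j,l)$ with $i<j$, the entry $B_{\alpha\alpha'}$ equals $\frac12C_{\alpha\alpha'}$ plus terms fixed earlier in the induction on $k+l$. By~\eqref{eq:schur} we can prescribe $B_{ij}(n)$. We choose it so that $Z_j^{(i)}$ is parallel to the given edge. Since $p_j^{(i)}=|Z_j^{(i)}|^2\ne0$, we have $\tau\neq0$ at the fourth vertex.

Write the points of the plane of the face as $x+c_1Z_i+c_2Z_j$, and let
\[
\Pi=\begin{pmatrix}p_i&-B_{ij}\\-B_{ji}&p_j\end{pmatrix}.
\]
By~\eqref{eq:update}, the generated fourth vertex is the solution of $\Pi c=(h_i,h_j)^T$. By~\eqref{eq:gram}, the circle through the first three vertices is $c^T\Pi c=c_1h_i+c_2h_j$. The line through $x^{(i)}$ in the direction $Z_j^{(i)}$ is $(\Pi c)_1=h_i$. The given fourth vertex lies on both, so it satisfies $c_2((\Pi c)_2-h_j)=0$. As $c_2\ne0$, it is the generated vertex.

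The remaining vertices are treated as in Theorem~\ref{thm:Qrep}.
\end{proof}

\subsection*{Conical nets}
Let $N=2$ and $d=3$. By Lemma~\ref{lem:C}, the normals $t_3$ at adjacent vertices are related by the reflection that interchanges the vertices. So $(x,t_3)$ is a principal contact element net, and its planes form a conical net. Conversely, a generic conical net belongs to such a contact element net~\cite{PW,BS}. Our schemes for circular nets are therefore also schemes for contact element nets and conical nets.

\begin{proposition}\label{prop:inv}
Projective transformations act on generating matrices, and M\"obius transformations act on orthogonal ones. These actions commute with $M\mapsto M(G)$, provided that the points $x$ and $x(G)$ are not sent to infinity.
\end{proposition}
\begin{proof}
Consider the graph of $M$, with coordinates $(c,y,v,g)$, and $\xi$ in the orthogonal case. A projective transformation acts linearly on $(c,y)$. A M\"obius transformation acts linearly on $(c,y,\xi)$ and preserves $|y|^2-2c\xi$. The image is again a graph over $(c,v)$ if $x$ stays finite. By~\eqref{eq:graph}, the passage to $M(G)$ changes only $(v,g)$.
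\end{proof}

\section{Subdivision}\label{sec:sub}

We now keep $M$ fixed and refine the polygons. By Lemmas~\ref{lem:Q} and~\ref{lem:C}, any refinement preserves the structure of the net. The point is to find one that is both smooth and local.

\subsection{Masks}
A \emph{mask} is a real Laurent polynomial $a(z)=\sum a_jz^j$. It acts on sequences by $(S_aw)_j=\sum_ka_{j-2k}w_k$. We need masks $a$ and $b$ that are divisible by $(1+z)^2$, take the value $2$ at $z=1$, and satisfy
\begin{align}
b(z)b(z^{-1})+b(-z)b(-z^{-1})&=4,\label{eq:b}\\
a(z)a(z^{-1})-a(-z)a(-z^{-1})&=2(z+z^{-1}).\label{eq:a}
\end{align}
Condition~\eqref{eq:b} is the orthogonality relation of wavelet theory. Condition~\eqref{eq:a} says that $S_a$ preserves the signed area of closed polygons.

\begin{lemma}\label{lem:masks}
For every $s$ there are such masks for which $S_a^\ell w$ and $S_b^\ell w$ converge in $C^s$ for all bounded $w$.
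\end{lemma}
\begin{proof}
For $q\ge2$ let
\[
D(c)=\kappa\int_{-1}^c(1-y^2)^{q-1}dy,\qquad A(c)=\int_{-1}^cD(y)\,dy,
\]
with $\kappa$ chosen so that $D(1)=1$. Then $D(c)+D(-c)=1$, and hence $A(c)-A(-c)=c$. Both polynomials are non-negative on $[-1,1]$ and equal to $1$ at $c=1$. They vanish at $c=-1$ to the orders $\mu=q$ and $\mu=q+1$, respectively. The Fej\'er--Riesz theorem gives real masks with
\[
|b(e^{\ii\vartheta})|^2=4D(\cos\vartheta),\qquad |a(e^{\ii\vartheta})|^2=4A(\cos\vartheta).
\]
They satisfy~\eqref{eq:b} and~\eqref{eq:a}. Each has the form $2\bigl(\frac{1+z}2\bigr)^{\mu}P(z)$ with $P(1)=1$.

Let $L=\max_{|z|=1}|P(z)|$. Bernoulli's inequality on $|y|\le q^{-1/2}$ gives $\kappa\le\sqrt q$. Using $1-y^2\le2(1+y)$ in the integrals, we find $L^2\le4^q/\sqrt q$ for both masks. Thus
\[
\theta:=\mu-\log_2L\ge\tfrac14\log_2q .
\]
It remains to show that $\theta>s+1$ implies convergence in $C^s$. By locality and linearity it suffices to take $w_k=\delta_{k0}$. Then
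\[
(S_a^\ell w)_j=\frac1{2\pi}\int_{|y|\le2^\ell\pi}\Omega_\ell(y)\,e^{\ii y2^{-\ell}j}\,dy,\qquad
\Omega_\ell(y)=\prod_{\nu=1}^{\ell}\tfrac12a(e^{-\ii y2^{-\nu}}),
\]
and similarly for $b$. On this interval $|\prod_\nu\cos(2^{-\nu-1}y)|\le\min(1,\pi/|y|)$. The factors $P$ with $2^\nu>|y|$ have a bounded product, and each of the others is at most $L$. Hence $|\Omega_\ell(y)|\le C(1+|y|)^{-\theta}$, uniformly in $\ell$. The $\Omega_\ell$ converge pointwise. A difference quotient multiplies the integrand by $2^\ell(e^{\ii y2^{-\ell}}-1)$, which is bounded by $|y|$ and tends to $\ii y$. Dominated convergence completes the proof.
\end{proof}

\subsection{The schemes}

\begin{definition}\label{def:scheme}
Start from a generating matrix and the standard polygons. Refine the polygons in each direction by
\begin{align*}
\varphi^{\ell+1}&=S_b\varphi^\ell,\quad \psi^{\ell+1}=\tfrac12S_b\psi^\ell &&\text{for Q-nets,}\\
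\gamma^{\ell+1}&=S_a\gamma^\ell &&\text{for circular nets.}
\end{align*}
The \emph{refined nets} are $x^\ell(n)=x(G^\ell(n))$.
\end{definition}

To treat both cases together, we write $w$ for $\varphi$ in the first case and for $\gamma$ in the second.

\begin{lemma}\label{lem:bi}
In both cases there is a mask $\beta$ with $\beta(1)=1$ and $\beta(-1)=0$ such that
\[
\psi^{\ell+1}=S_\beta\psi^\ell,\qquad \sum_j\beta_{j-2k}\,\varphi^{\ell+1}_j=\varphi^\ell_k .
\]
\end{lemma}
\begin{proof}
For Q-nets take $\beta=b/2$ and use~\eqref{eq:b}. For circular nets take $\beta(z)=a(z)/(1+z^{-1})$. In generating series, $\psi(z)=(z^{-1}-1)\gamma(z)$, $\varphi(z)=\frac12(1+z^{-1})\gamma(z)$ and $\gamma^{\ell+1}(z)=a(z)\gamma^\ell(z^2)$. This gives $\psi^{\ell+1}(z)=\beta(z)\psi^\ell(z^2)$ and
\[
\beta(z^{-1})\varphi^{\ell+1}(z)=\frac{a(z)a(z^{-1})}{2z}\,\gamma^\ell(z^2).
\]
By~\eqref{eq:a}, the even part of the right side is $\frac12(1+z^{-2})\gamma^\ell(z^2)=\varphi^\ell(z^2)$.
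\end{proof}

Let $\beta^\ell$ be the mask of $S_\beta^\ell$. In each direction we have
\begin{equation}\label{eq:local}
G^\ell(j)-G^0(n)=\sum_k\Bigl(\sum_{j'<j}\beta^\ell_{j'-2^\ell k}\,\varphi^\ell_{j'}-\mathbf 1_{k<n}\,\varphi^0_k\Bigr)(\psi_k^0)^T .
\end{equation}
The bracket is zero for $k$ far to the right of $n$ and $2^{-\ell}j$, because both terms vanish. It is zero for $k$ far to the left by Lemma~\ref{lem:bi}. Here ``far'' means a distance that depends only on the masks. So the difference is a combination of matrices $w^0_{k'}(\psi^0_k)^T$ with $k,k'$ near the interval between $n$ and $2^{-\ell}j$. Its coefficients do not depend on the polygon. The same formula relates any two levels.

\begin{definition}
The \emph{$r$-frame} of $x^\ell$ at $n$ is the finite array
\[
x,\qquad Xw^\ell_\alpha,\qquad (\psi^\ell_\alpha)^Th,\qquad (\psi^\ell_\alpha)^TBw^\ell_{\alpha'},
\]
evaluated at $G^\ell(n)$. Here $\alpha,\alpha'$ run through the strips $(i,k)$ with $|k-n_i|\le r$.
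\end{definition}

Its size does not depend on the size of the net. For a circular net it contains the basis $t_1,\dots,t_d$, which is the frame used in~\cite{BH}.

\begin{theorem}\label{thm:main}
Let $s\ge1$, and choose masks as in Lemma~\ref{lem:masks}. There is an $r$ such that the following holds for every non-degenerate Q-net or circular net, in every dimension.
\begin{enumerate}[(i)]
\item All refined nets are Q-nets or circular nets, respectively, where they are defined.
\item The scheme is local and stationary. For $\delta\in\{0,1\}^N$, the $r$-frame of $x^{\ell+1}$ at $2n+\delta$ is a rational function of the $r$-frame of $x^\ell$ at $n$. This function does not depend on $\ell$, on $n$ or on the net.
\item The scheme commutes with projective or M\"obius transformations, respectively.
\item The polygons $G^\ell$ converge in $C^s$ to a map $G^\infty$. On every compact box on which $\tau(G^\infty)\ne0$, the nets $x^\ell$ are defined for large $\ell$ and converge in $C^s$ to $f=x(G^\infty)$. The limit is a conjugate net or an orthogonal net, respectively. In the second case the bases $t_i$ also converge in $C^s$.
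\end{enumerate}
\end{theorem}
\begin{proof}
A generating matrix exists by Theorems~\ref{thm:Qrep} and~\ref{thm:Crep}. Part (i) follows from Lemmas~\ref{lem:Q} and~\ref{lem:C}, and (iii) from Proposition~\ref{prop:inv}.

For (ii), let the columns of $U$ and $W$ be the vectors $w^\ell_\alpha$ and $\psi^\ell_\alpha$ that occur in the $r$-frame at $n$. If $r$ is large, \eqref{eq:local} gives
\[
G^{\ell+1}(2n+\delta)-G^\ell(n)=U\Lambda_\delta W^T
\]
with a constant matrix $\Lambda_\delta$. By~\eqref{eq:update}, the array $x,XU,W^Th,W^TBU$ at $G^{\ell+1}(2n+\delta)$ is a fixed rational function of the same array at $G^\ell(n)$. Let the masks be supported in $[-r_0,r_0]$. A fine index within $r$ of $2n_i+\delta_i$ involves only coarse indices within $(r+r_0+1)/2$ of $n_i$. So for $r>r_0$, the vectors that occur in the new frame are constant combinations of the columns of $U$ and $W$.

For (iv), Lemma~\ref{lem:masks} shows that $\varphi_i^\ell$ and $2^\ell\psi_i^\ell$ converge in $C^{s-1}$, and that $\gamma_i^\ell$ converges in $C^s$. We have $2^\ell\Delta G_i^\ell=\varphi_i^\ell(2^\ell\psi_i^\ell)^T$, and $G_i^\ell$ vanishes to the left of a fixed parameter value. So $G^\ell_i$ converges in $C^s$ to a curve with derivative $\varphi_i\psi_i^T$. In the circular case this derivative is $\gamma_i(\gamma_i')^T$. Composition with the map $G\mapsto M(G)$, which is smooth where $\tau\ne0$, preserves convergence in $C^s$. The limit is conjugate or orthogonal by Lemmas~\ref{lem:Q} and~\ref{lem:C}.
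\end{proof}

Thus one step consists of inverting a matrix of fixed size and applying the masks to rows and columns.

\begin{example}
For $q=2$ we have $A(c)=(1+c)^3(3-c)/16$, and the circular mask is
\[
a=\tfrac18\bigl(1+\sqrt2,\ 4+2\sqrt2,\ 6,\ 4-2\sqrt2,\ 1-\sqrt2\bigr).
\]
Here $\mu=3$ and $L=\sqrt2$, so $\theta=5/2$ and Theorem~\ref{thm:main} holds with $s=1$. For surfaces in $\R^3$, both $f$ and its Gauss map $t_3$ are $C^1$. So where $f$ is regular, it parametrizes a $C^2$ surface along its curvature lines.
\end{example}

\begin{example}
If all faces of a Q-net are parallelograms, then $B=0$. Away from the boundary, the scheme is then the linear one with the mask $\frac12(1+z)b(z)$ in each direction, up to a shift. It maps quadratic polynomials to quadratic polynomials. This should be compared with Theorem~\ref{thm:nogo}.
\end{example}

\section{Fine nets}\label{sec:fine}

Nonlinear schemes need some density of the data to avoid singularities. We show that the following condition suffices.

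\begin{definition}
A Q-net with all $m_i\le K/\eps$ is \emph{$(K,\eps)$-fine} if, wherever these expressions are defined,
\[
|\Delta_ix|\le K,\quad |\Delta_1x\wedge\dots\wedge\Delta_Nx|\ge1/K,\quad |\Delta_i\Delta_jx|\le K\eps,\quad |\Delta_i\Delta_j\Delta_lx|\le K\eps^2 .
\]
The indices $i,j,l$ need not be distinct.
\end{definition}

If nets of mesh size $\eps$ converge in $C^3$ to a regular net on a compact box, as in~\cite{BMS}, then for small $\eps$ they are $(K,\eps)$-fine after magnification by $1/\eps$, with a fixed $K$.

We use the generating matrices constructed in Theorems~\ref{thm:Qrep} and~\ref{thm:Crep}. In the circular case we take an initial basis with $t_i=\omega_i+O(\eps)$ for $i\le N$. The Gram--Schmidt process gives one, by~\eqref{eq:angle} below. Constants may depend on $K$, $d$, the masks and this initial bound, but not on $\eps$ or the net.

\begin{theorem}\label{thm:regular}
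There is an $r'$, depending only on the masks, such that the following holds for all $(K,\eps)$-fine nets with $\eps$ small enough. On the box $\prod_i[r',m_i-r']$ all refined nets are defined and non-degenerate, and they converge in $C^s$ to a regular net $f$. Uniformly in $\ell$,
\[
2^\ell\Delta_ix^\ell(j)=\Delta_ix(\lfloor2^{-\ell}j\rfloor)+O(\eps),\qquad
x^\ell(j)=x(\lfloor2^{-\ell}j\rfloor)+O(1).
\]
If $s\ge2$, then the second derivatives of $f$ are $O(\eps)$.
\end{theorem}

In the original scale, $f$ is $O(\eps)$-close to the control net in $C^1$, and its curvatures are bounded independently of $\eps$. The proof depends on an estimate for the frames. Fix $\rho$. For a point $n$ with all $n_i<m_i$, call a strip $(i,k)$ \emph{near} $n$ if $n_i\le k\le n_i+\rho$ and $k<m_i$.

\begin{lemma}\label{lem:frames}
For small $\eps$, the quantities $h_i$, $1/h_i$ and $|Z_i|$ are positive and bounded, and $h_iZ_i=\Delta_ix+O(\eps)$. For strips $\alpha=(i,k)$ and $\alpha'$ near $n$ we have, at $n$,
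\[
Xw_\alpha=Z_i+O(\eps),\qquad h_\alpha=h_i+O(\eps),\qquad \psi_\alpha^TBw_{\alpha'}=O(\eps).
\]
In the circular case this holds both for $w=\varphi$ and for $w=\gamma$.
\end{lemma}
\begin{proof}
Write $\Delta_i\Delta_jx=c_{ij}\Delta_ix+c_{ji}\Delta_jx$ for $i\ne j$. Then $c_{ij}=O(\eps)$, and all first differences of $c_{ij}$ are $O(\eps^2)$.

\step{Step 1. In the circular case, $t_i=\omega_i+O(\eps)$ for $i\le N$.}
The function $|x|^2$ satisfies the same equation as $x$. This gives
\begin{equation}\label{eq:angle}
2\ip{\Delta_ix}{\Delta_jx}=-\frac{c_{ij}}{1+c_{ji}}|\Delta_ix|^2-\frac{c_{ji}}{1+c_{ij}}|\Delta_jx|^2 .
\end{equation}
So $\ip{\omega_i}{\omega_j}=O(\eps)$, with differences $O(\eps^2)$. By Lemma~\ref{lem:C}, one step therefore changes $|t_i-\omega_i|$ by $O(\eps)$.

Two steps in the direction $j$ transform $t_i$ by a product of two reflections. With $v=\Delta_j\omega_j$, this product is the isometry
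\[
J=1+2(v\,\omega_j^T-\omega_jv^T)+O(\eps^2).
\]
Hence $J\omega_j=\omega_j+2v+O(\eps^2)$, and $J\omega_i=\omega_i-2\ip{v}{\omega_i}\omega_j+O(\eps^2)$ for $i\ne j$. By planarity, $\Delta_j\omega_i$ is a multiple of $\omega_j$ up to $O(\eps^2)$. Since $\Delta_j\ip{\omega_i}{\omega_j}=O(\eps^2)$, the factor is $-\ip{v}{\omega_i}+O(\eps^2)$. Thus $J\omega_i=\omega_i(n+2e_j)+O(\eps^2)$ for all $i\le N$. So a double step changes $|t_i-\omega_i|$ by only $O(\eps^2)$. Every point is reached by $O(1/\eps)$ double steps and at most $N$ single steps.

\step{Step 2. The current strips.}
Put $H_i=h_i/p_i$, so that $\Delta_ix=H_iZ_i$. Comparing~\eqref{eq:step} with the definition of $c_{ij}$ gives, for $j\ne i$,
\[
H_i^{(j)}=(1+c_{ij})H_i,\qquad \frac{B_{ji}}{p_j}=\frac{c_{ji}H_j}{H_i^{(j)}},\qquad
p_i^{(j)}=p_i\Bigl(1-\frac{B_{ij}}{p_i}\frac{B_{ji}}{p_j}\Bigr).
\]
On the $i$th axis $p_i=1$, and $H_i$ equals $1$ or $|\Delta_ix|$. Every point is reached from this axis in at most $NK/\eps$ steps of directions $j\neq i$. The first equation shows that $\log H_i$ is bounded and has differences $O(\eps)$. The other two then give $p_i=1+O(\eps)$ and $B_{ij}=O(\eps)$. Consequently $Z_i$ and $h_i$ are bounded and change by $O(\eps)$ in each step.

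\step{Step 3. The entries of $B$.}
Call $B_{\alpha\alpha'}$ \emph{pure} if the two strips have the same direction, and \emph{mixed} otherwise. We consider only strips near the point in question.

On the $i$th axis, the pure entries of direction $i$ are $O(\eps)$. For Q-nets they vanish. For circular nets, \eqref{eq:Y} and Step~1 give $X\psi_{i,l}=O(\eps)$ for $l\ge n_i$, and $\psi_{i,k}^TB\psi_{i,l}=0$ for $n_i\le k<l$. By~\eqref{eq:polar}, all of $\psi_{i,k}^TB\psi_{i,l}$ and $\psi_{i,k}^TB\gamma_{i,n_i}$ are then $O(\eps)$. Each $\varphi_{i,l}$ is $\gamma_{i,n_i}$ plus a bounded sum of vectors $\psi_{i,l'}$, which proves the claim.

Choose $C_1$ so that these entries and the $B_{ij}$ of Step~2 are at most $C_1\eps$. Put $C_2=C_1+8NKC_1^2$. We show by induction on $\sum_in_i$ that, for small $\eps$, pure entries are at most $C_2\eps$ and mixed entries at most $2C_1\eps$.

Go from $n_ie_i$ to $n$ in directions $j\ne i$. By~\eqref{eq:step}, each step changes a pure entry of direction $i$ by a product of two mixed entries at an earlier point, divided by $p_j\ge\frac12$. This is at most $8C_1^2\eps^2$, which proves the bound for pure entries. For a mixed entry with $\alpha=(i,k)$ and $\alpha'=(j,l)$, apply~\eqref{eq:schur} with $n$ in place of the origin. Its left side is at most $C_1\eps$. By induction on $k+l$, its last term is $O(\eps^2)$, with a constant that depends only on $C_2$ and $\rho$. This proves the bound for mixed entries.

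\step{Step 4. The other entries.}
Move from $n$ in the direction $i$ until $\alpha$ is the current strip. By~\eqref{eq:step} and Steps~2 and~3, $Z_\alpha$ and $h_\alpha$ change by $O(\eps)$. So do $Z_i$ and $h_i$. This proves the lemma for $w=\varphi$.

In the circular case $|Z_i|^2=p_i$ and $H_i>0$, so $t_i=Z_i+O(\eps)$ by Step~1. The recursion $\gamma_{i,k+1}=2\varphi_{i,k}-\gamma_{i,k}$ gives $X\gamma_\alpha=Z_i+O(\eps)$ and $X\psi_\alpha=O(\eps)$. By~\eqref{eq:polar}, $\psi_\alpha^TB\gamma_{j,n_j}=-\ip{X\psi_\alpha}{t_j}=O(\eps)$. The same recursion extends this bound to all $\gamma_{\alpha'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
Put $n_i=\lfloor2^{-\ell}j_i\rfloor-r_1$. Choose $r_1$, $\rho$ and $r'$, depending only on the masks, so that all strips that enter~\eqref{eq:local}, $\varphi^\ell_{i,j_i}$ and $\psi^\ell_{i,j_i}$ are near $n$. By Lemma~\ref{lem:masks}, the coefficients of $\beta^\ell$ are $O(2^{-\ell})$, and those expressing $\varphi^\ell$ through $w^0$ are bounded. Hence
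\[
G^\ell(j)-G^0(n)=U\Lambda W^T
\]
with $\Lambda$ bounded uniformly in $\ell$. The columns of $U$ and $W$ are the vectors $w_\alpha^0$ and $\psi_\alpha^0$ near $n$.

By Lemma~\ref{lem:frames}, $W^TBU=O(\eps)$. So $\tau\ne0$ at $G^\ell(j)$, and also in the limit. By~\eqref{eq:update}, $x$ changes by $O(1)$, and the estimates of the lemma persist with the same $Z_i(n)$ and $h_i(n)$. Now $\varphi^\ell_{i,j_i}$ is a bounded affine combination of the $w^0_{i,k}$, and $2^\ell\psi^\ell_{i,j_i}$ is one of the $\psi^0_{i,k}$. Therefore~\eqref{eq:step} gives
\[
2^\ell\Delta_ix^\ell(j)=h_i(n)Z_i(n)+O(\eps)=\Delta_ix(n)+O(\eps).
\]
This proves the estimates, the non-degeneracy and the regularity of $f$.

Finally, differentiate $\partial_if=(\psi_i^Th)X\varphi_i$. Each term contains an entry of $B$ or one of $X\varphi_i'$ and $(\psi_i')^Th$. All of these are $O(\eps)$, because $\varphi_i'$ and $\psi_i'$ are bounded combinations with coefficient sum zero.
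\end{proof}

\section{Smooth extension of circular nets}\label{sec:ext}

We now keep the original vertices and give up stationarity. Take the matrix of Theorem~\ref{thm:Crep} and traverse the standard polygons $\gamma_i$ piecewise linearly. By Lemma~\ref{lem:C} this gives a piecewise smooth orthogonal net. By~\eqref{eq:update} and~\eqref{eq:gram}, its parameter lines within a cell have the form
\[
u\mapsto x+u\,h_i\,\frac{t_i+uY/2}{|t_i+uY/2|^2},\qquad Y=X\psi_i .
\]
These are circular arcs, so we have a \emph{cyclidic net}~\cite{BH}. We call it \emph{regular} if $\tau\ne0$ on the whole box and the Lam\'e coefficient $\psi_{i,k}^Th$ is positive wherever $k\le u_i\le k+1$. By Lemma~\ref{lem:frames} and~\eqref{eq:update}, this holds for fine nets with small $\eps$.

\begin{theorem}\label{thm:interpolation}
Let $x$ be a circular net with a regular cyclidic net. Then there is a regular $C^\infty$ orthogonal net $f$ with $f(n)=x(n)$ at all lattice points, and with the same bases $t_i(n)$. The map $f$ and its bases can be taken uniformly as close to those of the cyclidic net as desired. Moreover, $f$ is the limit, in every $C^s$, of circular nets $x^\ell$ with $x^\ell(2^\ell n)=x(n)$.
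\end{theorem}
\begin{proof}
Let $\eta>0$. Choose a smooth function $\chi$ on $[0,1]$ with $\chi(u)=-u$ near $0$, $\chi=0$ near $1$, and $\int_0^1\chi=0$, such that
\[
|\chi|\le\eta,\qquad -1\le\chi'\le\eta,\qquad \chi'\ge-\eta\ \text{ on }[\eta,1].
\]
To obtain it, let $\chi'$ rise from $-1$ to $0$ on a very short interval. Then meet the conditions at $1$ and on the integral by a correction that is small in $C^1$.

In each direction, keep the first edge of the polygon. For $k\ge1$ and $0\le u\le1$, set
\[
\gamma(k+u)=\gamma_k+u\psi_k+\chi(u)v_k,\qquad v_k=\psi_k-\psi_{k-1}.
\]
Near $u=0$ this continues the previous straight piece, so $\gamma$ is $C^\infty$. Integration by parts gives
\begin{equation}\label{eq:area}
\int_k^{k+1}\gamma\,d\gamma^T=\varphi_k\psi_k^T+(v_k\psi_k^T-\psi_kv_k^T)\int_0^1\chi=\varphi_k\psi_k^T .
\end{equation}
So $\gamma$ and $G$ are unchanged at the integers, and they change by $O(\eta)$ elsewhere. For small $\eta$ we still have $\tau\ne0$. We obtain a $C^\infty$ orthogonal net $f$ with the required vertices and bases, close to the cyclidic net.

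Its Lam\'e coefficient is $(1+\chi')\psi_k^Th-\chi'\psi_{k-1}^Th$. For $u\ge\eta$ this is $\psi_k^Th+O(\eta)>0$. For $u\le\eta$, both $\psi_k^Th$ and $\psi_{k-1}^Th$ are bounded below by a positive constant, since both are positive at $u=0$. Their weights have sum $1$ and are at least $-\eta$. So the coefficient is positive, and $f$ is regular.

For the last claim, fix a bump function $\chi_0$ supported in $(0,1)$ with integral $1$. For large $\ell$, replace $\chi$ by $\chi-c_\ell\chi_0$, where $c_\ell$ makes the sum of the values on $2^{-\ell}\Z$ vanish. Then $c_\ell\to0$. Let $x^\ell$ be the circular net generated by the samples of the resulting curves on $2^{-\ell}\Z$. The piecewise linear interpolant of $\chi-c_\ell\chi_0$ has integral zero, so~\eqref{eq:area} gives $x^\ell(2^\ell n)=x(n)$. Convergence follows as in Theorem~\ref{thm:main}.
\end{proof}

\section{Subdivision without frames}\label{sec:nogo}

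We show that the frames are not an artifact of the method. Let $N=2$ and $d=3$, and let $x^\circ(k,l)=(k,l,0)$ be the square grid. We identify its plane with $\mathbb C$ and put $z=k+\ii l$.

\begin{definition}
A \emph{frameless scheme} $S$ for Q-nets, or for circular nets, maps nets of this class to nets of the same class and has the following properties.
\begin{enumerate}[(a)]
\item For $\delta\in\{0,1\}^2$, the vertex $(Sx)(2n+\delta)$ is a $C^2$ function of the vertices of $x$ within a fixed distance of $n$. This function does not depend on $n$. It need only be defined if these vertices are close to those of $x^\circ$, up to a similarity.
\item $S$ commutes with similarities, including reflections.
\item $Sx^\circ=\frac12x^\circ+\mathrm{const}$.
\end{enumerate}
Let $dS$ be the derivative at $x^\circ$, acting on variations within the class. The scheme has \emph{quadratic precision} if $dS$ maps polynomial variations of degree at most two to such variations.
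\end{definition}

On the regular grid, the linear schemes of Doo--Sabin and Catmull--Clark and the tensor product four-point scheme map quadratic polynomials to quadratic polynomials. So any scheme that agrees with one of them to first order has quadratic precision.

\begin{theorem}\label{thm:nogo}
\begin{enumerate}[(i)]
\item No frameless scheme, for Q-nets or for circular nets, has quadratic precision.
\item No frameless scheme for circular nets commutes with M\"obius transformations.
\item If a frameless scheme for Q-nets commutes with projective transformations, then its linearization does not remove creases. More precisely, there is a $c>0$ such that, for every $\ell$, the image of the variation $\binom k2e_3$ under $dS^\ell$ has a jump of slope of at least $c-2^{-\ell}$.
\end{enumerate}
\end{theorem}

In (ii) and (iii), only transformations close to the identity are used, on finite parts of the net. The idea of the proof is to compare the Floquet multipliers of the coarse and the fine Laplace equation. Fix $\ell$ and put $m=2^\ell$.

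\subsection*{Normal variations}
Let $x$ be a planar net of the class, close to $x^\circ$, with Laplace equation
\[
\Delta_1\Delta_2x=a\,\Delta_1x+b\,\Delta_2x .
\]
In this section $a$ and $b$ denote these coefficients. Every real solution $F$ of this equation gives a variation $Fe_3$ within the class. For Q-nets take $x+uFe_3$. For circular nets, move the vertices on the two axes in this way and keep the cross-ratios of the faces. The resulting family is smooth, and replacing $u$ by $-u$ reflects it in the plane. So its derivative is normal. By planarity it solves the Laplace equation, and it equals $F$ on the axes, hence everywhere.

By (b), the net $S^\ell x$ is planar, and the derivative of $S^\ell$ in the direction $Fe_3$ is a normal variation $(L_xF)e_3$. The operator $L_x$ is linear and local. Since the fine faces stay planar, $L_xF$ solves the Laplace equation of $S^\ell x$.

For $x=x^\circ$ and $F=g(k)$, it follows that $\Delta_2L_xF$ does not depend on $k$. By locality it vanishes if $g$ has finite support, and therefore for all $g$. Thus $L_{x^\circ}F=(Tg)(k)$ for a univariate linear scheme $T$.

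Let $\Phi_k(t)$ be the value at $k$ of $T$ applied to the sequence $(1+t)^k$. It is a Laurent polynomial in $1+t$. Invariance under translations and rotations, together with (c), gives
\begin{equation}\label{eq:Phi}
\Phi_k=1+\Bigl(\frac km+\mathrm{const}\Bigr)t+g_kt^2+\cdots,\qquad \Phi_{k+m}=(1+t)\Phi_k .
\end{equation}
Here $(g_k)$ is the image of the sequence $\binom k2$ under $T$.

\begin{lemma}\label{lem:floquet}
Suppose that $dS^\ell$ maps the variation $(1-\ii)z^2$ to a variation with constant mixed difference $\Delta_1\Delta_2$. Then there is an $m$-periodic sequence $\theta_k$, taking each of the values $0,\frac1m,\dots,\frac{m-1}m$ once per period, such that
\begin{equation}\label{eq:ratio}
(1+\theta_kt)\,\Phi_{k+1}=\bigl(1+(\theta_k+\tfrac1m)t\bigr)\,\Phi_k .
\end{equation}
\end{lemma}
\begin{proof}
For small $\eta>0$, consider the discrete exponential map~\cite{BP}
\[
x(k,l)=\frac{e^{\zeta k+\zeta'l}-1}{\zeta},\qquad \zeta=(1-\ii)\eta,\qquad \sinh\frac{\zeta'}2=\ii\sinh\frac\zeta2 .
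\]
All its faces have cross-ratio $-1$, so it is circular. On finite sets, $x=z+\frac12\zeta z^2+O(\eta^2)$. Lattice shifts act on $x$ by similarities. Hence $a$ and $b$ are constants, and the expansion shows that both are $\eta+O(\eta^2)$. By (b), $L_x$ commutes with shifts, and the Laplace coefficients $a',b'$ of $S^\ell x$ are $m$-periodic. They are $O(\eta)$. By the hypothesis, $b'=\kappa\eta+o(\eta)$ with $\kappa$ independent of the face.

Fix $t>0$. The function $F=(1+t)^k\mu^l$ solves the coarse equation if
\[
\mu=1+a+\frac{ab}{t-b}.
\]
Put $\Psi=L_xF$. Then $\Psi(k,l+m)=\mu\Psi(k,l)$. By (a), $\Psi(k,l)=\Phi_k(t)+O(\eta)$, so $\Delta_2\Psi=O(\eta)$. Write the fine equation as
\[
\Delta_1\Psi(k,l+1)=(1+a')\,\Delta_1\Psi(k,l)+b'\,\Delta_2\Psi(k,l),
\]
and iterate it for $l=0,\dots,m-1$. The product $P_k=\prod_l(1+a'(k,l))$ does not depend on $t$. We obtain
\[
(\mu-P_k)\,\Delta_1\Psi(k,0)=\kappa\eta\sum_{l}\Delta_2\Psi(k,l)+o(\eta^2)
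=\kappa\eta(\mu-1)\Psi(k,0)+o(\eta^2).
\]
After division by $\eta^2$ this becomes
\[
\Bigl(\frac{1+a-P_k}{\eta^2}+\frac1t+o(1)\Bigr)\bigl(\Phi_{k+1}-\Phi_k+o(1)\bigr)=\kappa\Phi_k+o(1).
\]
By~\eqref{eq:Phi} there is a $t>0$ with $\Phi_{k+1}\ne\Phi_k$. So $(1+a-P_k)/\eta^2$ has a limit $\theta_k$ as $\eta\to0$, which is $m$-periodic in $k$. For all $t>0$ we then have $(\theta_k+1/t)(\Phi_{k+1}-\Phi_k)=\kappa\Phi_k$. Letting $t\to0$ gives $\kappa=1/m$, and~\eqref{eq:ratio} follows.

Multiplying~\eqref{eq:ratio} over a period gives
\[
(1+t)\prod_k(1+\theta_kt)=\prod_k\bigl(1+(\theta_k+\tfrac1m)t\bigr).
\]
So the multisets $\{1,\theta_k\}$ and $\{0,\theta_k+\frac1m\}$ are equal. Hence $\sum_ky^{\theta_k}=(y-1)/(y^{1/m}-1)$ for $y>1$, which determines the values $\theta_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nogo}]
The coefficient of $t^2$ in~\eqref{eq:ratio} gives $m(g_{k+1}-g_k)=k/m+\mathrm{const}-\theta_k$. So whenever Lemma~\ref{lem:floquet} applies, the jumps of slope are
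\begin{equation}\label{eq:jump}
m\,(g_{k+2}-2g_{k+1}+g_k)=\frac1m-(\theta_{k+1}-\theta_k).
\end{equation}

\step{(i) and (ii).} In both cases $dS$ maps $(1-\ii)z^2$ and $(k^2+l^2)e_3$ to quadratic polynomials. In case (ii) the reason is that both are restrictions to $x^\circ$ of infinitesimal M\"obius transformations. They are therefore mapped to the restrictions of the same vector fields to $Sx^\circ$.

Take $\ell=1$. The image of $k^2+l^2$ is the sum of $Tk^2$ and a function of $l$. So $g_k$ is a quadratic polynomial, and the left side of~\eqref{eq:jump} is constant. But Lemma~\ref{lem:floquet} applies with $m=2$, and $\theta_{k+1}-\theta_k$ alternates between $\frac12$ and $-\frac12$. This is a contradiction.

\step{(iii).} We first check the hypothesis of the lemma for every $\ell$. Let $\Delta_1\Delta_2F=0$. Invariance under shears that fix the plane shows that $dS^\ell(Fe_i)=(L_{x^\circ}F)e_i$ for $i=1,2$. These variations have mixed difference zero. The variations $k\,(k,l,0)$ and $l\,(k,l,0)$ are infinitesimal projective transformations, so their images are quadratic. Every quadratic variation in the plane is a combination of these two kinds. So Lemma~\ref{lem:floquet} applies.

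By locality there is an $R$, independent of $\ell$, such that $\Phi_0,\dots,\Phi_{2m}$ involve only the powers $(1+t)^j$ with $|j|\le R$. Choose $0\le k_0<m$ with $\theta_{k_0}=0$, and $k_0<k_1<k_0+m$ with $\theta_{k_1}=\frac{m-1}m$. Let $I$ be the set of values $\theta_k$ with $k_0\le k<k_1$, and let $J$ be the set of remaining values. Divide $I$ and $J$ into maximal runs of consecutive multiples of $1/m$. These runs alternate, starting with one in $I$ and ending with one in $J$.

By~\eqref{eq:ratio},
\[
\frac{\Phi_{k_1}}{\Phi_{k_0}}=\prod_{\theta\in I}\frac{1+(\theta+1/m)t}{1+\theta t}.
\]
After cancellation, one linear factor remains in the numerator for each run of $I$. The left side has degree at most $2R$. So there are at most $4R$ runs in all, and one of them has at least $m/(4R)$ elements.

From $k_0$ to $k_1$, the sequence $\theta_k$ passes from the smallest value to the largest and stays in $I$ until the last step. From $k_1$ to $k_0+m$ it returns and stays in $J$ until the last step. One of these two passages must jump across the long run. Thus $|\theta_{k+1}-\theta_k|\ge1/(4R)$ for some $k$, and~\eqref{eq:jump} gives the claim with $c=1/(4R)$.
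\end{proof}

\begin{remark}
Theorem~\ref{thm:nogo} concerns rules that depend smoothly on the vertices near the square grid. It does not exclude rules that are singular there. Nor does it exclude $C^1$ schemes that have neither quadratic precision nor projective or M\"obius invariance. We do not know whether such schemes exist.
\end{remark}

\end{document}
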